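\documentclass[twoside,centertags]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\Q}{\mathscr{Q}}
\newcommand{\R}{\mathscr{R}}
\newcommand{\s}{\mathrm{S}}
\newcommand{\cof}{\rightarrowtail}
\newcommand{\quo}{\twoheadrightarrow}
\newcommand{\we}{\xrightarrow{\sim}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\colim}{\operatorname{colim}}
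\newcommand{\hocolim}{\operatorname{hocolim}}

\begin{document}

\title[D\'evissage by excision]{D\'evissage by excision in Waldhausen $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Raptis's two d\'evissage theorems for Waldhausen $K$-theory, the theorem of single type and the theorem of multiple type, under their original hypotheses. Each follows from one application of an excision theorem for a pair of subcategories, which we prove by an induction on connectivity. The only input from $K$-theory is the Additivity Theorem, together with the resulting exact sequence of a pair. Neither the Fibration Theorem nor the Approximation Theorem is used.
\end{abstract}

\maketitle

\section{Introduction}

Quillen's d\'evissage theorem \cite{Qu} and Waldhausen's theorem on spherical objects \cite[Theorem 1.7.1]{Wa} both compute the $K$-theory of a category from subcategories out of which its objects can be built in finitely many steps. Raptis \cite{Ra} proved two general theorems of this kind for Waldhausen categories. The first concerns a single subcategory, which need not be full. The second concerns a sequence of subcategories related by suspension. It contains Waldhausen's theorem, and it implies the Gillet--Waldhausen theorem \cite[1.11.7]{TT} and the theorem of the heart for weight structures \cite{Fo,HS}. Our aim is to give a simpler proof of both.

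\smallskip

Let $\C$ be a Waldhausen category with zero object $0$ and Waldhausen subcategories $\A_1,\A_2,\dots$. For $n\geq 1$, call a morphism $f\colon X\to Y$ \emph{$n$-cellular} if, for some weak equivalence $g\colon Y\to Y'$, the morphism $gf$ factors as
\begin{equation}\label{cellular}
X=X_{n-1}\cof X_n\cof\cdots\cof X_m\we Y' \qquad\text{with } X_i/X_{i-1}\in\A_i .
\end{equation}
(In \cite{Ra} such morphisms are called $(n-2)$-connected.) The \emph{d\'evissage condition} asks that every morphism be $1$-cellular. For a single subcategory $\A$, one takes $\A_i=\A$ for all $i$. The other terms in the following statements are defined in Sections \ref{recollect}, \ref{single} and \ref{multiple}.

\begin{theoremA}[Single type; {\cite[Theorem 5.7]{Ra}}, Theorem \ref{single-thm} below]
If a good Waldhausen pair $(\C,\A)$ is admissible and the d\'evissage condition holds, then $K(\A)\to K(\C)$ is a homotopy equivalence.
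\end{theoremA}

\begin{theoremA}[Multiple type; {\cite[Theorem 6.11]{Ra}}, Theorem \ref{multiple-thm} below]
Let $\C$ be a good Waldhausen category with a cylinder functor satisfying the cylinder axiom. Let $\A_i$, $i\geq1$, be replete subcategories, closed under extensions, with $\Sigma\A_i\subset\A_{i+1}$. If admissibility, the cancellation property and the d\'evissage condition hold, then
\[
\hocolim_{\Sigma}K(\A_i)\longrightarrow\hocolim_{\Sigma}K(\C)\simeq K(\C)
\]
is a homotopy equivalence.
\end{theoremA}

The proofs in \cite{Ra} follow the strategy of \cite[1.7]{Wa}. A category of filtered objects is given two classes of weak equivalences, and factorizations are constructed for the larger class. One then applies a strengthened form of the Fibration Theorem \cite{Wa,Sc} and Cisinski's version of the Approximation Theorem \cite{Ci}. The multiple type case also requires a computation of the $K$-theory of acyclic filtered objects and a comparison of several homotopy colimits. We replace all of these steps by the following result and its two applications.

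\begin{theoremA}[Excision; Theorem \ref{excision}]
Let $\N$ and $\Q$ be full subcategories of a Waldhausen category $\PP$. Suppose that $\N$ is closed under extensions, that $\Q$ is replete and closed under pushouts, and that every object of $\PP$ has a cofibration to an object of $\Q$ with cofiber in $\N$. Then $K_*(\Q,\Q\cap\N)\cong K_*(\PP,\N)$.
\end{theoremA}

\noindent\textbf{Outline of the proofs.} The relative $K$-groups are computed by categories of cofibrations with cofiber in $\N$. Excision therefore reduces to showing that the category of such cofibrations from a fixed object into $\Q$ is contractible. These categories are nonempty, and a pushout argument shows that if all of them are $(n-1)$-connected, then all of them are $n$-connected.

For the theorem of multiple type, we invert $\Sigma$ and apply excision to the objects with cells in degrees $\leq 0$ and the objects with cells in degrees $\geq0$. Each of these two subcategories has the same $K$-theory as the whole category, because $\Sigma$ acts by $-1$. Hence so does their intersection, which is $\colim_\Sigma\A_i$. The $K$-theory of filtered objects does not appear. The hypotheses are used only for an elementary lemma on reordering cells and to identify the intersection.

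For the theorem of single type, admissibility is by definition a statement about the $K$-theory of filtered objects, so these must appear. We apply excision to the category of morphisms from a filtered object to an object of $\C$. The short computation that finishes this case is the one in \cite{Ra}.

\medskip

\noindent\textbf{Related work.} We know of no proof of the two theorems in this generality other than that of \cite{Ra}. For stable $\infty$-categories, the closest argument is Saunier's proof of the theorem of the heart for \emph{heart structures} \cite{Sa} (see also \cite{SW}), which applies Quillen's resolution theorem and its dual repeatedly. Our two subcategories in Section \ref{multiple} are modelled on his notion, and one use of excision takes the place of the iteration. Wei \cite{We} develops the filtered objects of \cite{Ra} into a d\'evissage criterion for stable $\infty$-categories.

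The case $\N=\Q$ of excision is a form of the resolution theorem \cite{Qu}. Proving that theorem by applying Theorem A to the relative $\s_\bullet$-construction is an idea of Staffeldt \cite{St}, extended to Waldhausen categories by Mochizuki \cite{Mo}. In the resolution theorem, the pushout of two resolutions is again a resolution, and this gives a contraction directly. Here it need not be one, and we use instead a variant of the familiar proof that sifted categories are contractible. Mayer--Vietoris sequences for two subcategories are known in localization theory (see, e.g., \cite{Bi}), and comma categories are used for a similar purpose in \cite{Ta}. The product $*$ of Section \ref{multiple} is adapted from \cite[1.3.9--1.3.10]{BBD}.

\medskip

\noindent\textbf{Organization of the paper.} Section \ref{recollect} states the results that we quote. Excision is proved in Section \ref{excision-sec}. Sections \ref{single} and \ref{multiple} treat the single and the multiple type, and they are independent of each other.

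\section{Recollections}\label{recollect}

\subsection{Waldhausen categories}
We follow the conventions of \cite{Wa}, and all categories are small. A Waldhausen category is \emph{good} if its weak equivalences have the 2-out-of-3 property and every morphism factors as a cofibration followed by a weak equivalence. An object $X$ is \emph{weakly trivial} if $0\to X$ is a weak equivalence. By the gluing axiom, the cobase change of a weak equivalence $f$ along a morphism $g$ is a weak equivalence whenever $f$ or $g$ is a cofibration.

A \emph{Waldhausen subcategory} $\A\subset\C$ is a subcategory, not necessarily full, with the following property. It is a Waldhausen category, with exact inclusion functor, when we take as weak equivalences its morphisms that are weak equivalences in $\C$, and as cofibrations its morphisms that are cofibrations in $\C$ with cofiber in $\A$. A full subcategory $\A$ containing $0$ is
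\begin{itemize}
\item \emph{replete} if it contains every object weakly equivalent to one of its objects;
\item \emph{closed under extensions} if $E\in\A$ for every cofiber sequence $X\cof E\quo Y$ with $X,Y\in\A$;
\item \emph{closed under pushouts} if $Y\cup_XZ\in\A$ for every diagram $Z\leftarrow X\cof Y$ in $\C$ with $X,Y,Z\in\A$.
\end{itemize}
Either of the last two properties makes $\A$ a Waldhausen subcategory.

A cylinder functor satisfying the cylinder axiom \cite[1.6]{Wa} provides factorizations, and also a cofiber sequence of exact functors $\mathrm{id}\cof C\quo\Sigma$ in which the cone $CX$ is weakly trivial. We call $(\C,\A)$ a \emph{good Waldhausen pair} if $\C$ is good and has such a cylinder functor, and this restricts to a cylinder functor on the Waldhausen subcategory $\A$.

\subsection{The Additivity Theorem}
We write $K(\C)=\Omega|w\s_\bullet\C|$ and $K_*(\C)=\pi_*K(\C)$. These commute with finite products and filtered colimits, and naturally weakly equivalent exact functors induce the same map on $K_*$.

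\begin{theorem}[{\cite[1.3.2, 1.4.2]{Wa}}]\label{additivity}
If $G'\cof G\quo G''$ is a cofiber sequence of exact functors, that is, an exact functor to the category of cofiber sequences, then $G_*=G'_*+G''_*$ on $K_*$.
\end{theorem}

In particular, if $\mathrm{id}\cof C\quo\Sigma$ restricts to a cofiber sequence of exact functors $\E\to\E'$ between Waldhausen subcategories $\E\subset\E'$, then
\begin{equation}\label{sign}
\Sigma_*=-\mathrm{incl}_*\colon K_*(\E)\to K_*(\E').
\end{equation}
This applies to $\E=\E'=\A$ for a good pair $(\C,\A)$. It also applies whenever $\E\subset\E'$ are replete and closed under extensions and $\Sigma\E\subset\E'$.

\subsection{Relative $K$-groups}
Let $\N\subset\PP$ be closed under extensions. An \emph{$\N$-cofibration} is a cofibration with cofiber in $\N$. These morphisms are closed under composition and cobase change. Let $F_l(\PP,\N)$ be the Waldhausen category of chains $X_0\cof\cdots\cof X_l$ of $\N$-cofibrations \cite[1.5]{Wa}. Waldhausen deduces from additivity that
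\[
|w\s_\bullet\N|\to|w\s_\bullet\PP|\to|w\s_\bullet F_\bullet(\PP,\N)|
\]
is a homotopy fiber sequence \cite[1.5.5--1.5.7]{Wa}. Define $K_n(\PP,\N)$, $n\geq0$, to be $\pi_{n+1}$ of the last space. We obtain a natural exact sequence
\begin{equation}\label{les}
\cdots\to K_n(\N)\to K_n(\PP)\to K_n(\PP,\N)\to K_{n-1}(\N)\to\cdots\to K_0(\PP,\N)\to0.
\end{equation}

\subsection{Homotopy theory of categories}\label{cats}
By Quillen's Theorem A \cite{Qu}, an inclusion $\R\subset\M$ is a homotopy equivalence if the comma category $X/\R$ is contractible for every $X\in\M$.

For a functor $G\colon I^{\mathrm{op}}\to\mathrm{Cat}$, the Grothendieck construction $\int G$ has as objects the pairs $(i,g)$ with $g\in G(i)$. Its realization is naturally equivalent to $\hocolim|G|$ \cite[Theorem 1.2]{Th}, and homotopy colimits preserve $n$-connected maps. Thus, if $n\geq0$ and every $G(i)$ is $(n-1)$-connected, then the projection $\int G\to I$ is $n$-connected; in particular, it is surjective on $\pi_j$ for $j\leq n$. Here $(-1)$-connected means nonempty.

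\section{Excision}\label{excision-sec}

\subsection{Categories of resolutions}

\begin{lemma}\label{key}
Let $\M$ be a subcategory of a category $\PP$ that contains all isomorphisms. Suppose that cobase changes of morphisms of $\M$ exist in $\PP$ and lie in $\M$. Let $\R\subset\M$ be a full subcategory such that every object has a morphism in $\M$ to an object of $\R$. Then $\R\subset\M$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
Let $R(X)=X/\R$ be the category of morphisms $X\to Q$ in $\M$ with $Q\in\R$. By Theorem A, it suffices to show that $R(X)$ is $n$-connected for all $X$ and $n$. For $n=-1$ this is the hypothesis. Suppose that it holds for $n-1$ and all objects.

Fix $X$ and an object $X\to Q_0$ of $R(X)$. A morphism $Q\to Q_1$ in $R(X)$ induces a morphism $Q\cup_XQ_0\to Q_1\cup_XQ_0$, which lies in $\M$. So $Q\mapsto R(Q\cup_XQ_0)$ is a contravariant functor on $R(X)$. Its Grothendieck construction $E$ has as objects the pairs
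\[
(X\to Q,\ \ Q\cup_XQ_0\to Q').
\]
By the inductive hypothesis and Subsection \ref{cats}, the projection $E\to R(X)$, $(Q,Q')\mapsto Q$, is $n$-connected. It is also null-homotopic, because
\[
Q\longrightarrow Q'\longleftarrow Q_0
\]
are natural transformations of functors $E\to R(X)$. Hence $R(X)$ is $n$-connected.
\end{proof}

\subsection{The Excision Theorem}

\begin{theorem}[Excision]\label{excision}
Let $\N$ and $\Q$ be full subcategories of a Waldhausen category $\PP$ such that:
\begin{itemize}
\item[(i)] $\N$ is closed under extensions;
\item[(ii)] $\Q$ is replete and closed under pushouts;
\item[(iii)] every object of $\PP$ has an $\N$-cofibration to an object of $\Q$.
\end{itemize}
Then the inclusion induces an isomorphism $K_*(\Q,\Q\cap\N)\cong K_*(\PP,\N)$.
\end{theorem}

\begin{proof}
Fix $p,k\geq0$, and consider the category of strings $X^0\we\cdots\we X^p$ in $\s_k\PP$, with all natural transformations as morphisms. Let $\M$ be the subcategory of termwise $\s_k\N$-cofibrations. By the gluing axiom, cobase changes of these exist and are computed termwise, so they lie in $\M$. Let $\R\subset\M$ be the full subcategory of strings in $\s_k\Q$.

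Interchanging $\s_k$ and $F_l$ identifies the simplicial set $[l]\mapsto N_pw\s_kF_l(\PP,\N)$ with the nerve of $\M$. Since $\Q$ is closed under cofibers, the corresponding simplicial set for $(\Q,\Q\cap\N)$ is the nerve of $\R$. A map of multisimplicial sets that is a weak equivalence for each fixed $(p,k)$ is a weak equivalence. So by Lemma \ref{key}, it suffices to map every string to an object of $\R$ by a morphism of $\M$.

First let $p=0$, and let $0=X_0\cof\cdots\cof X_k$ be an object $X$ of $\s_k\PP$. Put $Q_0=0$, and use (iii) to choose successively $\N$-cofibrations
\[
Q_{j-1}\cup_{X_{j-1}}X_j\cof Q_j,\qquad Q_j\in\Q .
\]
By (ii), the chain of the $Q_j$ defines an object $Q$ of $\s_k\Q$. The morphism $X\to Q$ is a cofibration in $\s_k\PP$. The successive quotients of $Q/X$ are the cofibers of the displayed morphisms, so $Q/X\in\s_k\N$ by (i).

For general $p$, choose $X^0\cof Q^0$ in this way and put $Q^a=Q^0\cup_{X^0}X^a$. The $Q^a$ form a string of weak equivalences by the gluing axiom, and they lie in $\s_k\Q$ because $\Q$ is replete. Each $X^a\cof Q^a$ has cofiber $Q^0/X^0\in\s_k\N$.
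\end{proof}

\section{Single Type D\'evissage}\label{single}

\noindent\textbf{Assumptions.} In this section, $(\C,\A)$ is a good Waldhausen pair.

\subsection{Admissibility}
We recall the categories in terms of which the theorem is formulated. Let $\F$ be the Waldhausen category denoted $\s_\infty\C_\A$ in \cite{Ra}. An object is an eventually constant chain $0=X_0\cof X_1\cof\cdots$ in $\C$, with chosen subquotients, such that each $\gr_iX=X_i/X_{i-1}$ lies in $\A$. A morphism is a map of chains that induces a morphism of $\A$ on each $\gr_i$. Weak equivalences are termwise. A morphism $X\to X'$ is a cofibration if each $X'_{i-1}\cup_{X_{i-1}}X_i\to X'_i$ is a cofibration in $\C$ and $X'/X$ lies in $\F$.

Write $|X|$ for the eventual value of $X$. The functors $\gr_i\colon\F\to\A$ and $|-|\colon\F\to\C$ are exact. Let $\F^w\subset\F$ be the full subcategory of those $X$ for which $|X|$ is weakly trivial. It is closed under extensions. For $i\geq1$, define exact functors $s_i\colon\A\to\F$ and $t_i\colon\A\to\F^w$ by
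\[
s_iA=(0,\dots,0,A,A,A,\dots),\qquad t_iA=(0,\dots,0,A,CA,CA,\dots),
\]
where the first $A$ is in position $i$.

\begin{definition}[{\cite[Definition 4.1]{Ra}}]
The pair $(\C,\A)$ is \emph{admissible} if the functor $\colim_n\A^n\to\F^w$, $(A_i)\mapsto\bigvee_it_iA_i$, induces a homotopy equivalence in $K$-theory. Equivalently, the $t_i$ induce an isomorphism $\bigoplus_{i\geq1}K_*(\A)\cong K_*(\F^w)$.
\end{definition}

\subsection{The d\'evissage condition}

\begin{proposition}\label{relative}
If the d\'evissage condition holds, then there is an isomorphism $K_*(\F,\F^w)\cong K_*(\C)$ under which $K_*(\F)\to K_*(\F,\F^w)$ is the map induced by $|-|$.
\end{proposition}

\begin{proof}
Let $\PP$ be the category of triples $(X,Y,f)$ with $X\in\F$, $Y\in\C$ and $f\colon|X|\to Y$. We omit $f$ from the notation. This is a Waldhausen category, with cofibrations and weak equivalences defined in the two components separately. Consider the full subcategories
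\[
\N=\{Y\text{ is weakly trivial}\},\qquad\Q=\{f\text{ is a weak equivalence}\}.
\]
Conditions (i) and (ii) of Theorem \ref{excision} follow from gluing and 2-out-of-3.

To check (iii), apply the d\'evissage condition to $f$ and append the resulting cofibrations to the chain $X$, beyond a position from which it is constant. This gives a cofibration $X\cof X'$ in $\F$ and weak equivalences $|X'|\we Y'\xleftarrow{\sim}Y$ under $|X|$. Factor the induced morphism as
\[
|X'|\cup_{|X|}Y\cof Y''\we Y'.
\]
By 2-out-of-3, both $|X'|\to Y''$ and the cofibration $Y\cof Y''$ are weak equivalences. So $(X,Y)\cof(X',Y'')$ is an $\N$-cofibration with target in $\Q$. Excision gives $K_*(\Q,\Q\cap\N)\cong K_*(\PP,\N)$, and it remains to identify the two sides.

The functor $\F\to\Q$, $X\mapsto(X,|X|)$, is inverse to the projection up to the natural weak equivalence $(X,|X|)\to(X,Y)$. These functors restrict to $\F^w$ and $\Q\cap\N$. Hence $K_*(\F,\F^w)\cong K_*(\Q,\Q\cap\N)$.

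Additivity, applied to $(0,Y)\cof(X,Y)\quo(X,0)$, shows that the two projections induce $K_*(\PP)\cong K_*(\F)\oplus K_*(\C)$. On $\N$, the morphism $(X,Y)\to(X,0)$ is a weak equivalence, so $K_*(\N)$ maps isomorphically onto the first summand. By \eqref{les}, the projection $(X,Y)\mapsto Y$ therefore induces $K_*(\PP,\N)\cong K_*(\C)$. The composite functor $\F\to\Q\subset\PP\to\C$ is $|-|$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}[Single type d\'evissage]\label{single-thm}
If $(\C,\A)$ is admissible and the d\'evissage condition holds, then $K(\A)\to K(\C)$ is a homotopy equivalence.
\end{theorem}

\begin{proof}
The truncations $X^{\leq i}=(X_1,\dots,X_i,X_i,\dots)$ form cofiber sequences of exact functors $X^{\leq i-1}\cof X^{\leq i}\quo s_i\gr_iX$. On chains of length at most $n$, additivity gives $\mathrm{id}=\sum_{i\leq n}(s_i\gr_i)_*$. Also, $\gr_js_i$ is the identity for $j=i$ and zero otherwise. Letting $n\to\infty$, we see that the $\gr_i$ induce an isomorphism
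\[
K_*(\F)\cong\bigoplus\nolimits_{i\geq1}K_*(\A).
\]
The only nonzero quotients of $t_iA$ are $\gr_i=A$ and $\gr_{i+1}=\Sigma A$. So by \eqref{sign}, $t_i$ sends $x\in K_*(\A)$ to $(0,\dots,0,x,-x,0,\dots)$. Admissibility now implies that $K_*(\F^w)\to K_*(\F)$ is injective, and that its image consists of the sequences with sum zero. By \eqref{les}, $s_1$ induces an isomorphism $K_*(\A)\cong K_*(\F,\F^w)$. Since $|s_1A|=A$, Proposition \ref{relative} completes the proof.
\end{proof}

\section{Multiple Type D\'evissage}\label{multiple}

\noindent\textbf{Assumptions.} In this section, $\C$ is a good Waldhausen category with a cylinder functor satisfying the cylinder axiom. The subcategories $\A_i$, $i\geq1$, are replete and closed under extensions, and $\Sigma\A_i\subset\A_{i+1}$. We assume the d\'evissage condition and the following two properties \cite[Definitions 6.1 and 6.5]{Ra}.
\begin{itemize}
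\item \emph{Admissibility.} If $0=X_0\cof\cdots\cof X_m$ has $X_i/X_{i-1}\in\A_i$ for all $i$, and $X_m$ is weakly trivial, then $X_i\in\A_i$ for all $i$.
\item \emph{Cancellation.} If $f$ and $gf$ are $n$-cellular, then so is $g$.
\end{itemize}

\subsection{Inverting the suspension}
Let $\D=\colim(\C\xrightarrow{\Sigma}\C\xrightarrow{\Sigma}\cdots)$, with the copies of $\C$ numbered $r=1,2,\dots$. For $i\in\mathbb Z$, let $\B_i\subset\D$ be the colimit of the subcategories $\A_{i+r}$ of the $r$-th copy, for $r$ large. Since $K$-theory commutes with filtered colimits, the map $\hocolim_\Sigma K(\A_i)\to\hocolim_\Sigma K(\C)$ is identified with $K(\B_0)\to K(\D)$.

Any finite set of objects, morphisms and relations in $\D$ comes from one copy of $\C$. Consequently, $\D$ is a good Waldhausen category, and the $\B_i$ are replete and closed under extensions. Define $n$-cellular morphisms in $\D$ for all $n\in\mathbb Z$ by \eqref{cellular}, using the $\B_i$. For the same reason, cancellation holds in $\D$, admissibility holds for chains starting in any degree, and every morphism is $n$-cellular for some $n$.

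The functor $\Sigma$ induces an exact \emph{automorphism} of $\D$, with $\Sigma\B_i=\B_{i+1}$. Each $X\in\D$ has a cofiber sequence $X\cof CX\quo\Sigma X$, taken from any copy of $\C$ in which $X$ is represented.

Let $\Pi$ be the set of weak equivalence classes of objects of $\D$. For $x,e,y\in\Pi$, write $e\in x*y$ if some cofiber sequence $X\cof E\quo Y$ represents $(x,e,y)$. We extend $*$ to subsets of $\Pi$ by taking unions. The next lemma records that $*$ behaves as it does in a triangulated category. We work in $\Pi$ because a morphism that is invertible in the homotopy category is not assumed to be a weak equivalence.

\begin{lemma}\label{calculus}\
\begin{enumerate}
\item Weakly equivalent objects $X,X'$ are joined by cofibrations $X\cof W\leftarrowtail X'$ that are weak equivalences.
\item If $e\in x*y$, then every representative $X$ of $x$ is the first term of a cofiber sequence representing $(x,e,y)$.
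\item {\rm(Rotation)} $e\in x*y\iff y\in e*\Sigma x\iff x\in\Sigma^{-1}y*e$.
\item {\rm(Associativity)} $(x*y)*z=x*(y*z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given weak equivalences $X\to W\leftarrow X'$, we can make both of them cofibrations by factoring $X\vee X'\to W$; this is Brown's factorization argument \cite{Br}. Cospans of this kind can be composed by pushout.

(2) Let $X'\cof E'\quo Y'$ represent $(x,e,y)$. Choose $W$ as in (1), and put $E=W\cup_{X'}E'$. By gluing, $E'\to E$ and $E/X\to E/W=Y'$ are weak equivalences.

(3) A cofiber sequence $X\cof E\quo Y$ gives a cofiber sequence $E\cof E\cup_XCX\quo\Sigma X$ whose middle term is weakly equivalent to $Y$. So $e\in x*y$ implies $y\in e*\Sigma x$. Applying this twice more gives $\Sigma e\in\Sigma x*\Sigma y$, and applying $\Sigma^{-1}$ gives the converse. The last equivalence is another instance of the first.

(4) By (2), a class in $(x*y)*z$ is represented by the last term of a chain $X\cof U\cof E$ in which $X$, $U/X$ and $E/U$ represent $x$, $y$ and $z$. Then the class of $E/X$ lies in $y*z$, which proves one inclusion. Conversely, let $e\in x*v$ with $v\in y*z$. By rotation and the first inclusion,
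\[
z\in v*\Sigma y\subset(e*\Sigma x)*\Sigma y\subset e*\Sigma(x*y).
\]
Rotating back gives $e\in(x*y)*z$.
\end{proof}

\subsection{Reordering cells}
Let $b_i\subset\Pi$ be the set of classes of objects of $\B_i$. Thus $0\in b_i$, $b_i*b_i=b_i$ and $\Sigma b_i=b_{i+1}$. For $p\leq q$, put
\[
[p,q]=b_p*b_{p+1}*\cdots*b_q .
\]
These sets increase with the interval. We write $(-\infty,q]$ and $[p,\infty)$ for their unions over $p$ and over $q$, respectively. By Lemma \ref{calculus}(2), $[p,q]$ consists of the classes of the last terms of chains $0=X_{p-1}\cof\cdots\cof X_q$ with $X_i/X_{i-1}\in\B_i$. By Lemma \ref{calculus}(1), the class of $X$ lies in $[n,\infty)$ if and only if $0\to X$ is $n$-cellular. The three hypotheses now take the following form.

\begin{lemma}\label{hypotheses}
For every $n\in\mathbb Z$:
\begin{itemize}
\item[(D)] $\Pi=(-\infty,n-1]*[n,\infty)$;
\item[(C)] $[n,\infty)*[n+1,\infty)\subset[n,\infty)$;
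\item[(A)] $(-\infty,n]\cap[n,\infty)=b_n$.
\end{itemize}
\end{lemma}

\begin{proof}
(D) By the d\'evissage condition, every class lies in some $[p,q]$, and we may take $p<n\leq q$.

(C) By rotation, a class on the left is represented by the cofiber of some $X\cof Y$ for which $0\to X$ and $0\to Y$ are $n$-cellular. By cancellation, $X\to Y$ has a factorization as in \eqref{cellular}. Attaching $CX$ to $X_m\we Y'\xleftarrow{\sim}Y$ shows that $Y/X$ is weakly equivalent to $X_m/X$, whose class lies in $[n,\infty)$.

(A) Let $x\in[p,n]$ and $\Sigma x\in[n+1,q]$. Choose a chain $0=X_{p-1}\cof\cdots\cof X_n$ as above, with $X_n$ representing $x$. We have $0\in x*\Sigma x\subset x*b_{n+1}*\cdots*b_q$. So by Lemma \ref{calculus}(2), the chain extends, with $X_i/X_{i-1}\in\B_i$, to a weakly trivial object $X_q$. Admissibility gives $X_n\in\B_n$. The other inclusion is clear.
\end{proof}

\begin{lemma}\label{reorder}
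For $j>i$, we have $b_j*b_i\subset b_i*b_j*b_{i+1}$. Consequently, $[p,q]*[p,q]=[p,q]$ for all $p\leq q$.
\end{lemma}

\begin{proof}
Let $w\in x*y$ with $x\in b_j$ and $y\in b_i$. By (C), $w\in[i-1,\infty)$. So $w\in v*z$ for some $v\in b_{i-1}*b_i$ and $z\in[i+1,\infty)$. Since $x\in\Sigma^{-1}y*w\subset\Sigma^{-1}y*v*z$, there is a class $u$ with
\[
u\in\Sigma^{-1}y*v\qquad\text{and}\qquad x\in u*z .
\]
The first relation gives $u\in b_{i-1}*b_{i-1}*b_i=[i-1,i]$. The second gives $u\in\Sigma^{-1}z*x$, which is contained in $[i,\infty)$ by (C). Hence $u\in b_i$ by (A). Rotating the two relations, we obtain $v\in u*y\subset b_i$ and $z\in x*\Sigma u\subset b_j*b_{i+1}$. This proves the first claim.

For the second, it suffices to show that $b_j*[p,q]\subset[p,q]$ for $p\leq j\leq q$. This is clear for $j=p$. For $j>p$, the first claim and induction on $q-p$ give
\[
b_j*b_p*[p+1,q]\subset b_p*b_j*b_{p+1}*[p+1,q]\subset b_p*[p+1,q].\qedhere
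\]
\end{proof}

\subsection{The main theorem}\label{main-multiple}

\begin{theorem}[Multiple type d\'evissage]\label{multiple-thm}
Under the assumptions of this section, the map
\[
\hocolim_\Sigma K(\A_i)\longrightarrow\hocolim_\Sigma K(\C)\simeq K(\C)
\]
is a homotopy equivalence.
\end{theorem}

\begin{proof}
Let $\D_{\leq n}$ and $\D_{\geq n}$ be the replete subcategories of $\D$ determined by $(-\infty,n]$ and $[n,\infty)$. They are closed under extensions by Lemma \ref{reorder}. By (C) and rotation, $\D_{\geq n}$ is also closed under cofibers, hence under pushouts. By (D), rotation and Lemma \ref{calculus}(2), every object has a cofibration to an object of $\D_{\geq0}$ with cofiber in $\D_{\leq0}$. By (A), $\D_{\geq0}\cap\D_{\leq0}=\B_0$. So excision gives
\begin{equation}\label{heart}
K_*(\D_{\geq0},\B_0)\cong K_*(\D,\D_{\leq0}).
\end{equation}

Formula \eqref{sign} holds for the pairs $\D_{\leq n}\subset\D_{\leq n+1}$ and $\D_{\geq n}\subset\D_{\geq n}$: apply it to their preimages in each copy of $\C$ and pass to the colimit. Moreover, $\Sigma\colon\D_{\leq n}\to\D_{\leq n+1}$ and $\Sigma\colon\D_{\geq n}\to\D_{\geq n+1}$ are isomorphisms of Waldhausen categories. It follows that the inclusions $\D_{\leq n}\subset\D_{\leq n+1}$ and $\D_{\geq n+1}\subset\D_{\geq n}$ induce isomorphisms on $K_*$. Both families exhaust $\D$, so
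\[
K_*(\D_{\leq0})\cong K_*(\D)\cong K_*(\D_{\geq0}).
\]
By the first isomorphism, the groups in \eqref{heart} vanish. Therefore the inclusions induce $K_*(\B_0)\cong K_*(\D_{\geq0})\cong K_*(\D)$. Finally, $\hocolim_\Sigma K(\C)\simeq K(\C)$ by \eqref{sign}.
\end{proof}

\begin{remark}
The proof uses the d\'evissage condition only for morphisms $0\to Y$, and cancellation only for composites $0\to X\to Y$. So Theorem \ref{multiple-thm} holds under these weaker hypotheses.
\end{remark}

\begin{remark}
Lemmas \ref{calculus}--\ref{reorder} serve only to extract the subcategories $\D_{\leq0}$ and $\D_{\geq0}$, with their closure properties and their intersection, from the abstract hypotheses. When these are known beforehand, as they are for a bounded weight structure, the deduction from excision consists of Subsection \ref{main-multiple} alone.
\end{remark}

\end{document}
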